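\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Levi}{\mathbf{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Gt}{\tilde{\mathbf{G}}}
\newcommand{\Lt}{\tilde{\mathbf{L}}}
\newcommand{\Tt}{\tilde{\mathbf{T}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sh}{\mathrm{sh}}
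\newcommand{\opp}{\mathrm{opp}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\begin{document}

\title{A short proof of the equivariant Jordan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruhstorfer has shown that the Bonnaf\'e--Rouquier Morita equivalence lifts to extensions of a finite reductive group by diagonal, field and graph automorphisms. We give a simpler proof, based on a single vanishing statement which comes from a torus action. It uses no disconnected groups and no auxiliary product group. It also does without the Bonnaf\'e--Dat--Rouquier theorem on the change of parabolic subgroup, the relevant case of which it reproves.
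\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Jordan decomposition of blocks}

Let $\G$ be a connected reductive group over $\overline{\mathbb{F}}_p$ and $F$ the Frobenius endomorphism of an $\mathbb{F}_q$-structure. Let $\ell\neq p$ be a prime and $\Lambda$ one of the rings $K$, $\cO$, $k$ of a large enough $\ell$-modular system. We fix a semisimple $\ell'$-element $s\in(\G^*)^{F^*}$ of the dual group and an $F$-stable Levi subgroup $\Levi$ of $\G$ whose dual $\Levi^*$ contains $\C^\circ_{\G^*}(s)$. The central idempotents attached to $s$ by Brou\'e--Michel \cite{BM89} are written $e_s^{\G^F}$ and $e_s^{\Levi^F}$. If $\U$ is the unipotent radical of a parabolic subgroup with Levi complement $\Levi$, then $\G^F$ and $\Levi^F$ act from the left and from the right on
$$\Y_\U=\{g\U\in\G/\U\mid g^{-1}F(g)\in\U F(\U)\}.$$

\begin{theo}[Bonnaf\'e--Rouquier, Bonnaf\'e--Dat--Rouquier]\label{thmA}
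The module $H^i_c(\Y_\U,\Lambda)e_s^{\Levi^F}$ vanishes unless $i=\dim\Y_\U$. If $\Levi^*$ also contains $\C_{(\G^*)^{F^*}}(s)$, then $M_\U:=H_c^{\dim\Y_\U}(\Y_\U,\Lambda)e_s^{\Levi^F}$ induces a Morita equivalence between $\Lambda\G^Fe_s^{\G^F}$ and $\Lambda\Levi^Fe_s^{\Levi^F}$.
\end{theo}

The first assertion is \cite[Theorem 11.7]{BR}. The second is \cite[Theorem B$'$]{BR} when $\C_{\G^*}(s)\subseteq\Levi^*$; for the form stated here see \cite[Theorem 7.7]{BDR}.

\subsection*{Lifting the equivalence to automorphisms}

Fix a regular embedding $\G\hookrightarrow\Gt$ and put $\Lt=\Levi\Z(\Gt)$. Let $F_0$ and $\sigma$ be commuting bijective endomorphisms of the algebraic group $\Gt$, with $F_0^r=F$ for some $r\geq1$. We assume that both stabilize $\G$, $\Levi$ and $e_s^{\Levi^F}$, and we let $\cA$ be the subgroup of $\Aut(\Gt^F)$ which they generate. Inside $\Gt^F\cA\times(\Lt^F\cA)^{\opp}$, where the products with $\cA$ are semidirect, we have the subgroup
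$$\cD=(\G^F\times(\Levi^F)^{\opp})\,\Delta(\Lt^F\cA).$$
Our aim is a new proof of the main theorem of \cite{Ruh}, which is Theorem B and Theorem 5.8 there.

\begin{theo}[Ruhstorfer; see Theorem \ref{main}]\label{thmB}
Suppose that $\Levi^*$ contains $\C^\circ_{\G^*}(s)\C_{(\G^*)^{F^*}}(s)$ and that the order of $\sigma$ in $\cA$ is invertible in $\Lambda$. Then $M_\U$ extends to a $\Lambda\cD$-module $M$, and $\Ind_{\cD}^{\Gt^F\cA\times(\Lt^F\cA)^{\opp}}(M)$ induces a Morita equivalence between $\Lambda\Gt^F\cA e_s^{\G^F}$ and $\Lambda\Lt^F\cA e_s^{\Levi^F}$.
\end{theo}

The difficulty is that $\cA$ need not stabilize $\U$, that $\cA$ need not be cyclic, and that $\ell$ may divide $r$. The proof in \cite{Ruh} passes to the group $\G^r$, following Digne \cite{Dig}, and compares its Deligne--Lusztig varieties and its Lusztig series with those of $\G$. It then applies to $\G^r$ the theorem that $M_\U$ does not depend on $\U$, which rests on Sections 5 and 6 of \cite{BDR}. Finally it goes back into the proof of that theorem to make it equivariant for the disconnected group $\Gt^r\rtimes\mathbb{Z}/r\mathbb{Z}$.

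We work instead with the single idempotent $e_s^{\Levi^F}$ and with chains $x_1,\dots,x_n,F(x_1)$ of cosets in $\G$, each of which meets the next. There are three steps.
\begin{enumerate}
\item Omitting a term of the chains does not change the $e_s^{\Levi^F}$-part of the cohomology (Proposition \ref{omit}). This follows from one explicit torus action (Theorem \ref{vanishing}).
\item On chains of type $(\U,F_0(\U),\dots,F_0^{r-1}(\U))$, the shift and $F_0$ have the same target and the same $r$th power, namely $F$. Their ratio gives the action of $F_0$ on $M_\U$.
\item Interlacing the chains for $\U$ and $\sigma(\U)$, and then omitting either half, shows that the resulting module is $\sigma$-stable.
\end{enumerate}
Apart from Theorem \ref{thmA} and standard facts on reductive groups and their cohomology, we quote only the generation theorem of \cite{BR}, on which Theorem \ref{thmA} is itself built. The local version of Theorem \ref{thmB} in \cite{Ruh} is not considered here.

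\subsection*{Relation to earlier work}

The plan of treating first $F_0$, then $\sigma$, and of concluding with a theorem of Marcus \cite{Mar} is Ruhstorfer's. The variety in step (2) is, up to a bijective morphism, the one which he obtains from Digne's restriction of scalars; see also \cite{Ruh21,Ruh26} for later uses of that method. The varieties of chains and the maps between them are taken from \cite[Section 6]{BDR}, and shifts of this kind go back to \cite{DL,BM97}. For a single omitted term, Proposition \ref{omit} is a special case of the results of \cite[Section 6]{BDR}, which hold under weaker assumptions on $s$. What we add is a direct proof of this proposition, and the observation that it gives Theorem \ref{thmB} without leaving $\G$.

Enlarging the action of a finite torus to that of a connected one is the device behind the disjointness theorem \cite[Theorem 6.2]{DL}. Our use of it is close in spirit to the description of the supports of monodromic sheaves in \cite{LY}. When $\ell$ is not a torsion prime for $\G^*$, Eteve \cite{Ete} has constructed a Jordan decomposition compatible with automorphisms by means of categorical traces of Hecke categories.

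\section{Representation theory}

This section fixes the coefficients and recalls two known lemmas of Clifford theory, with their short proofs.

\subsection{Notation}

As in \cite{Ruh}, $K$ is a finite extension of $\mathbb{Q}_\ell$ which is large enough for all finite groups that occur, $\cO$ is its ring of integers and $k$ its residue field. Modules are finitely generated. We write $x^y=y^{-1}xy$ and $\Delta(H)=\{(h,h^{-1})\mid h\in H\}$.

\subsection{Clifford theory}

\begin{lemma}[{see \cite[Lemma 10.2.13]{Rou}}]\label{cyclic}
Let $H$ be a normal subgroup of a finite group $\hat H$ such that $\hat H/H$ is cyclic of order $m$ invertible in $\Lambda$, and let $M$ be an $\hat H$-stable $\Lambda H$-module. For $K$ large enough, $M$ extends to $\hat H$.
\end{lemma}

\begin{proof}
For $\Lambda=K$ this is the Clifford theory of characters, so let $\Lambda\neq K$. Choose $h\in\hat H$ generating $\hat H/H$, and a $\Lambda$-linear automorphism $\psi$ of $M$ with $\psi x=(hxh^{-1})\psi$ for all $x\in H$. Then $z=h^m\psi^{-m}$ commutes with $H$ and with $\psi$. The eigenvalues of $z$ on $k\otimes_\Lambda M$ generate a finite cyclic $\ell'$-group, of order $m'$ say, and we take $K$ large enough for the cyclic group of order $mm'$. By Hensel's lemma $z=y^m$ for some $y\in\Lambda[z]$. Now let $h$ act as $y\psi$.
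\end{proof}

The same extraction of roots underlies \cite[Theorem 5.8]{Ruh}, whose proof quotes this lemma from \cite{Rou}, where $k$ is algebraically closed.

\begin{lemma}[{see \cite[Theorem 3.4]{Mar}}]\label{marcus}
Let $G$ be a normal subgroup and $\hat L$ a subgroup of a finite group $\hat G=G\hat L$, and put $L=G\cap\hat L$. Let $b\in\Z(\Lambda G)$ and $c\in\Z(\Lambda L)$ be idempotents, with $c$ stable under $\hat L$. Let $M$ be a module for $(G\times L^{\opp})\Delta(\hat L)$ whose restriction to $G\times L^{\opp}$ induces a Morita equivalence between $\Lambda Gb$ and $\Lambda Lc$. Then $b$ is $\hat G$-stable, and the $\Lambda[\hat G\times\hat L^{\opp}]$-module $\hat M$ induced from $M$ gives a Morita equivalence between $\Lambda\hat Gb$ and $\Lambda\hat Lc$.
\end{lemma}

\begin{proof}
The idempotent $b$ is stable because $\Lambda G(1-b)$ is the annihilator of $M$ in $\Lambda G$. By Mackey's formula the inclusion $M\subseteq\hat M$ yields isomorphisms $\hat M\cong\Lambda\hat G\otimes_{\Lambda G}M$ of $\Lambda\hat G$-modules and $\hat M\cong M\otimes_{\Lambda L}\Lambda\hat L$ of $\Lambda G$-$\Lambda\hat L$-bimodules. The first shows that $\hat M$ is a progenerator for $\Lambda\hat Gb$. Together they identify the map $\Lambda\hat Lc\to\End_{\Lambda\hat G}(\hat M)$ given by right multiplication with the natural map
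$$\Lambda\hat Lc\to\Hom_{\Lambda G}(M,M\otimes_{\Lambda L}\Lambda\hat Lc).$$
This map is bijective since $M\otimes_{\Lambda L}-$ is an equivalence.
\end{proof}

\section{Deligne--Lusztig theory}

In this section we prove the vanishing statement on which the paper depends. From now on $\G$, $\Gt$, $F$, $s$ and $\Levi$ are as in the introduction, so that $\C^\circ_{\G^*}(s)\subseteq\Levi^*$. We abbreviate $e=e_s^{\Levi^F}$, and we denote by $\cU$ the set of unipotent radicals of the parabolic subgroups of $\G$ with Levi complement $\Levi$.

\subsection{$\ell$-adic cohomology}\label{cohomology}

We write $H^*_c(\X)=\bigoplus_iH^i_c(\X,\Lambda)$ and trivialize Tate twists once and for all. An \emph{affine fibration} is a smooth morphism whose fibres are affine spaces of a fixed dimension. We use the following standard facts, see \cite[Expos\'es XVII and XVIII]{SGA4}.
\begin{enumerate}[label=(H\arabic*)]
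\item A finite bijective morphism $f$ induces an isomorphism $f^*$ on $H^*_c$. We put $f_*=(f^*)^{-1}$.
\item For an affine fibration $\pi\colon\X\to\X'$ the trace map $\pi_!\colon H^*_c(\X)\to H^*_c(\X')$ is an isomorphism, which shifts degrees. Suppose that finite bijective morphisms $f$ of the total spaces and $f'$ of the bases map one affine fibration to another, and that $f$ has degree $\delta$ on each fibre. Then $\pi_!f^*=\delta f'^*\pi_!$, and $\delta$ is a power of $p$.
\item Let a finite group $H$ act on $\X$ and let $b\in\Lambda H$ be an idempotent. If $H^*_c(-)b$ vanishes for all fibres of an $H$-invariant morphism $\X\to\X'$, then $H^*_c(\X)b=0$.
\item A connected algebraic group acting on $\X$ acts trivially on $H^*_c(\X)$, see \cite[6.4 and 6.5]{DL}.
\end{enumerate}

\subsection{Lusztig series}

Let $\mathcal{X}$ be the rational series of $s$ in $\Levi$. It consists of pairs $(\T,\theta)$, where $\T$ is an $F$-stable maximal torus of $\Levi$ and $\theta$ is a character of $\T^F$ of $\ell'$-order. We denote by $e_\theta$ the block idempotent of $k\T^F$ belonging to $\theta$, and we put $\Tt=\T\Z(\Gt)$. Since $\Lt^F=\Levi^F\Tt^F$, the group $\Lt^F$ stabilizes $\mathcal{X}$ and hence $e$.

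If $\N$ is the unipotent radical of a Borel subgroup of $\Levi$ containing $\T$, we consider the $\Levi^F$-$\T^F$-variety
$$\X_\N=\{z\in\Levi\mid z^{-1}F(z)\in\N\}.$$
For $\N=F(\N')$, the map $z\mapsto z\N'$ is an affine fibration from $\X_\N$ onto the Deligne--Lusztig variety of $\N'$ in $\Levi$. The generation theorem can therefore be stated as follows.

\begin{theorem}[{\cite[Section 9]{BR}}]\label{generation}
The module $k\Levi^Fe$ lies in the thick subcategory of $\mathrm{D}^b(k\Levi^F)$ generated by the complexes $R\Gamma_c(\X_\N,k)e_\theta$, with $(\T,\theta)\in\mathcal{X}$ and $\N$ as above.
\end{theorem}

The assumption $\C^\circ_{\G^*}(s)\subseteq\Levi^*$ will be used through the next lemma. Given $(\T,\theta)\in\mathcal{X}$, choose $m\geq1$ with $F^m(t)=t^{q^m}$ for all $t\in\Tt$, and put $\Nm(t)=tF(t)\cdots F^{m-1}(t)$. For $n\in\mathrm{N}_\G(\T)$ define a homomorphism
$$\lambda_n\colon\Tt\to\T,\qquad h\mapsto\Nm(n^{-1}hnh^{-1}).$$
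It takes values in $\T$ because commutators of $\Gt$ lie in $\G$, and it maps $\Tt^{F^m}$ into $\T^F$.

\begin{lemma}\label{regular}
If $n\notin\Levi$, then $\theta(\lambda_n(h))\neq1$ for some $h\in\Tt^{F^m}$.
\end{lemma}

\begin{proof}
Extend $\theta$ to a character $\tilde\theta$ of $\Tt^F$. We have to show that $n$ does not fix the character $\tilde\theta\circ\Nm$ of $\Tt^{F^m}$. As $\Z(\Gt)$ is connected, the stabilizer of this character in the Weyl group is generated by the reflections in those roots $\alpha$ for which $\theta\circ\Nm\circ\alpha^\vee$ is trivial on $\mathbb{F}_{q^m}^\times$, see \cite[Theorem 5.13]{DL}. Under duality these coroots $\alpha^\vee$ are the roots of the connected centralizer of an $\Levi^*$-conjugate of $s$. So each such $\alpha$ is a root of $\Levi$, and the stabilizer lies in the Weyl group of $\Levi$.
\end{proof}

\subsection{A vanishing theorem}

For $\U,\V,\W\in\cU$ and $g\in\G$ let
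$$\Phi_g=\{(l,u,v,w)\in\Levi\times\U\times\V\times\W\mid l^{-1}gF(l)=uvw\}.$$
The group $\Levi^F$ acts freely on $\Phi_g$ by $(l,u,v,w)\cdot l_0=(ll_0,u^{l_0},v^{l_0},w^{l_0})$.

\begin{theorem}\label{vanishing}
If $g\notin\U\Levi\W$, then $H^*_c(\Phi_g)e=0$.
\end{theorem}

\begin{proof}
By Nakayama's lemma we may assume that $\Lambda=k$. By Theorem \ref{generation} and the K\"unneth formula \cite[Section 3.3]{BR}, it is enough to show that $H^*_c(\Phi_g\times_{\Levi^F}\X_\N)e_\theta=0$ for all $(\T,\theta)\in\mathcal{X}$ and all $\N$.

\smallskip
\emph{Step 1: restriction to a coset of $\T$.} Put $\Xi=\U\times\V\times\W\N$ and let $\mu\colon\Xi\to\G$ be the product map. The morphism
$$\bigl((l,u,v,w),z\bigr)\mapsto\bigl(lz,(u^z,v^z,w^zz^{-1}F(z))\bigr)$$
from $\Phi_g\times\X_\N$ to $\{(l,\xi)\in\Levi\times\Xi\mid l^{-1}gF(l)=\mu(\xi)\}$ is a base change of the Lang covering $\X_\N\to\N$. It therefore identifies its target with $\Phi_g\times_{\Levi^F}\X_\N$, and $t\in\T^F$ acts there by $(l,\xi)\mapsto(lt,\xi^t)$.

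By (H3) it suffices to treat the fibres of the map $(l,\xi)\mapsto l\T$. On the fibre over $l_0\T$ write $l=l_0t$ and replace $\xi$ by $t\xi t^{-1}$. The fibre becomes
$$\Psi_c=\{(t,\xi)\in\T\times\Xi\mid\mu(\xi)=cF(t)t^{-1}\},\qquad c=l_0^{-1}gF(l_0)\notin\U\Levi\W,$$
with $\T^F$ acting by translation on $t$ alone.

\smallskip
\emph{Step 2: Bruhat decomposition.} The groups $\U\N$ and $\W\N$ are unipotent radicals of Borel subgroups of $\G$ containing $\T$. Hence $c=anb$ with $a\in\U\N$, $n\in\mathrm{N}_\G(\T)$ and $b\in\W\N$, and $n\notin\Levi$ because $c\notin\U\Levi\W$. Let $\W\N$ act on $\Xi$ by right multiplication on the last factor, and let $\U\N$ act by
$$u_0\nu\cdot(u,v,y)=(u_0\nu u\nu^{-1},\nu v\nu^{-1},\nu y)\qquad(u_0\in\U,\ \nu\in\N).$$
The map $\mu$ is equivariant for both actions. So $(t,\xi)\mapsto(t,a\cdot\xi\cdot b^{F(t)t^{-1}})$ is a $\T^F$-equivariant isomorphism $\Psi_n\to\Psi_c$, and we may assume that $c=n$.

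\smallskip
\emph{Step 3: the torus action.} For $h\in\Tt$ put $h'=h^{q^m-1}$. Then
$$F(\lambda_n(h))\lambda_n(h)^{-1}=(n^{-1}hnh^{-1})^{q^m-1}=n^{-1}h'nh'^{-1}.$$
It follows that $\Tt$ acts on $\Psi_n$ by
$$h\cdot(t,\xi)=(t\lambda_n(h),\,h'\xi h'^{-1}).$$
By (H4) this action is trivial on cohomology. Take $h\in\Tt^{F^m}$ as in Lemma \ref{regular}. Then $h'=1$, so $h$ acts on $\Psi_n$ as the element $t_0=\lambda_n(h)$ of $\T^F$. Thus $t_0$ is trivial on $H^*_c(\Psi_n)e_\theta$. On the other hand $t_0-\theta(t_0)$ is nilpotent on this space, and $\theta(t_0)\neq1$ in $k$ because $\theta$ has $\ell'$-order. Hence $H^*_c(\Psi_n)e_\theta=0$.
\end{proof}

\section{Chains of cosets}

We now recall the varieties attached in \cite[Section 6]{BDR} to sequences in $\cU$, and we use Theorem \ref{vanishing} to compare them.

\subsection{Incidence}

For $\U,\V\in\cU$, $x\in\G/\U$ and $y\in\G/\V$ we write $x\sim y$ if the cosets $x$ and $y$ meet. This is a closed condition, since $\U\V$ is closed in $\G$.

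\begin{lemma}\label{incidence}
Let $\U,\V,\W\in\cU$ and $x\in\G/\U$, $y\in\G/\V$, $z\in\G/\W$.
\begin{enumerate}[label=(\alph*)]
\item If $x\sim y$ and $l,l'\in\Levi$, then $xl\sim yl'$ if and only if $l=l'$.
\item If $x\sim y\sim z$, then $x\sim z$ if and only if $x^{-1}z\subseteq\U\Levi\W$.
\item If $x=g\U$ and $z=g\W$, then $x\sim y\sim z$ if and only if $y\in g(\U\cap\W)\V/\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\V^-\in\cU$ be opposite to $\V$. The product map $\V^-\times\Levi\times\V\to\G$ is injective and $\U=(\U\cap\V^-)(\U\cap\V)$, and the same holds for any two members of $\cU$.

(a) We may take $x=\U$ and $y=\V$. Then $xl\sim yl'$ means that $l^{-1}l'\in\U\V=(\U\cap\V^-)\V$, that is, $l=l'$.

(b) We may take $x=\U$, $y=\V$ and $z=v\W$ with $v\in\V\cap\W^-$. If $v\in\U\Levi\W=(\U\cap\W^-)\Levi\W$, then $v\in\U$ and so $x\sim z$. The converse is clear.

(c) We may take $g=1$. The coset $y$ contains at most one element of $\V^-$. It meets $\U$ if and only if this element exists and lies in $\U$, and likewise for $\W$.
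\end{proof}

By (c), forgetting $y$ in a pairwise incident triple $(x,y,z)$ is the map $\G/(\U\cap\V\cap\W)\to\G/(\U\cap\W)$. This is an affine fibration.

\begin{definition}
For a sequence $\U_\bullet=(\U_1,\dots,\U_n)$ in $\cU$ we set
$$\Y_{\U_\bullet}=\{(x_1,\dots,x_n)\in\G/\U_1\times\dots\times\G/\U_n\mid x_1\sim x_2\sim\dots\sim x_n\sim F(x_1)\}$$
and $H(\U_\bullet)=H^*_c(\Y_{\U_\bullet})e$. We also write $\U_{n+1}=F(\U_1)$ and $x_{n+1}=F(x_1)$.
\end{definition}

The group
$$\cD_1=(\G^F\times(\Levi^F)^{\opp})\Delta(\Lt^F)$$
acts on $\Y_{\U_\bullet}$ by $(g,l)\cdot(x_i)=(gx_il)$, so $H(\U_\bullet)$ is a $\Lambda\cD_1$-module. For $n=1$ we recover $\Y_\U$, and $H(\U)=M_\U$ by the first part of Theorem \ref{thmA}. The \emph{shift}
$$\sh\colon\Y_{(\U_1,\dots,\U_n)}\to\Y_{(\U_2,\dots,\U_n,F(\U_1))},\qquad(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,F(x_1))$$
is finite, bijective and $\cD_1$-equivariant, and $\sh^n=F$.

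\subsection{Omitting terms}

Let $J\subseteq\{2,\dots,n\}$ contain no two consecutive integers, and let $\U_\bullet^J$ be obtained from $\U_\bullet$ by omitting the terms $\U_j$ with $j\in J$. Consider the closed subvariety
$$\Y^J=\{x\in\Y_{\U_\bullet}\mid x_{j-1}\sim x_{j+1}\text{ for all }j\in J\}.$$
By the remark after Lemma \ref{incidence}, forgetting the $x_j$ with $j\in J$ is an affine fibration $\pi\colon\Y^J\to\Y_{\U_\bullet^J}$. Restriction to $\Y^J$ followed by $\pi_!$ is a homomorphism of $\Lambda\cD_1$-modules
$$\varepsilon_J\colon H(\U_\bullet)\to H(\U_\bullet^J).$$

\begin{proposition}\label{omit}
The map $\varepsilon_J$ is an isomorphism.
\end{proposition}

\begin{proof}
The complement of $\Y^J$ is stratified by the varieties $\mathbf{S}_j$, for $j\in J$, on which $j$ is the least element of $J$ with $x_{j-1}\not\sim x_{j+1}$. By (H2) and the long exact sequence it suffices to show that $H^*_c(\mathbf{S}_j)e=0$. By Lemma \ref{incidence}(b) the conditions defining $\mathbf{S}_j$ depend only on the cosets $x_i\Levi$ with $i\notin J$. So $\mathbf{S}_j$ is a union of fibres of the $\Levi^F$-invariant map
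$$\Y_{\U_\bullet}\to\prod_{i\neq j}\G/\Levi\U_i,\qquad x\mapsto(x_i\Levi)_{i\neq j},$$
and by (H3) it is enough to treat the fibre through a point $x\in\mathbf{S}_j$. By Lemma \ref{incidence}(a) this fibre consists of the points
$$(x_1l,\dots,x_{j-1}l,\,y,\,x_{j+1}F(l),\dots,x_nF(l)),$$
where $l\in\Levi$ and $y\in\G/\U_j$ satisfy $x_{j-1}l\sim y\sim x_{j+1}F(l)$.

Write $(\U,\V,\W)=(\U_{j-1},\U_j,\U_{j+1})$, $x_{j-1}=a\U$ and $x_{j+1}=ag\W$. Then $g\notin\U\Levi\W$ by Lemma \ref{incidence}(b). The map $(l,u,v,w)\mapsto(l,y)$ with $y=alu\V$ is an $\Levi^F$-equivariant morphism from $\Phi_g$ onto our fibre. It is a torsor under $(\U\cap\V)\times(\V\cap\W)$, acting by $(u,v,w)\mapsto(u\alpha,\alpha^{-1}v\beta,\beta^{-1}w)$, and hence an affine fibration. The claim now follows from (H2) and Theorem \ref{vanishing}.
\end{proof}

\section{Lifting the Morita equivalence}

Let $F_0$, $\sigma$, $\cA$ and $\cD$ be as in the introduction. We have $\cD=\cD_1\rtimes\cA$, and we put $\cD_0=\cD_1\rtimes\langle F_0\rangle$. In this section we extend $M_\U$ first to $\cD_0$ and then to $\cD$.

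\subsection{The action of $F_0$}\label{field}

In this subsection we assume that $\G$ is not a torus. Then $F_0$ has order exactly $r$ in $\cA$, since the $p$-part of $|\Gt^{F_0^j}|$ increases strictly with $j$.

Each $a\in\{F_0,\sigma\}$ defines finite bijective morphisms $a\colon\Y_{\U_\bullet}\to\Y_{a(\U_\bullet)}$, which commute with the shift. As $a$ fixes $e$, we obtain isomorphisms $a_*\colon H(\U_\bullet)\to H(a(\U_\bullet))$. They are \emph{$a$-semilinear}, meaning that $a_*(dv)=a(d)a_*(v)$ for $d\in\cD_1$.

For $\U,\V\in\cU$ consider the sequences
\begin{align*}
[\U]&=(\U,F_0(\U),\dots,F_0^{r-1}(\U)),\\
[\U,\V]&=(\U,\V,F_0(\U),F_0(\V),\dots,F_0^{r-1}(\U),F_0^{r-1}(\V)).
\end{align*}
Let $\U_\bullet$ be one of them, of length $cr$ with $c\in\{1,2\}$. Both $F_0$ and $\sh^c$ map $\Y_{\U_\bullet}$ to $\Y_{F_0(\U_\bullet)}$, so we can define an $F_0$-semilinear automorphism
$$\phi=(\sh^c_*)^{-1}\circ(F_0)_*$$
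of $H(\U_\bullet)$. Since $\sh$ commutes with $F_0$ and $\sh^{cr}=F=F_0^r$, we have $\phi^r=1$. Letting $F_0$ act as $\phi$ therefore makes $H[\U]$ and $H[\U,\V]$ into $\Lambda\cD_0$-modules.

\begin{proposition}\label{independence}
Let $\U,\V\in\cU$.
\begin{enumerate}[label=(\alph*)]
\item The $\Lambda\cD_0$-module $H[\U]$ extends the $\Lambda\cD_1$-module $M_\U$.
\item The $\Lambda\cD_0$-modules $H[\U]$ and $H[\V]$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Omit the last term $r-1$ times and apply Proposition \ref{omit}.

(b) Let $J$ be the set of even positions. Proposition \ref{omit} gives isomorphisms of $\Lambda\cD_1$-modules
$$H[\U]\xleftarrow{\ \varepsilon_J\ }H[\U,\V]\xrightarrow{\ \sh_*\ }H[\V,F_0(\U)]\xrightarrow{\ \varepsilon_J\ }H[\V].$$
The middle map commutes with $\phi$, and the last one is the first one for the pair $(\V,F_0(\U))$. So it remains to check that the first map commutes with $\phi$.

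The morphisms $F_0$ and $\sh^2$ from $\Y_{[\U,\V]}$ to $\Y_{[F_0(\U),F_0(\V)]}$ respect the subvarieties $\Y^J$. There they lie over the morphisms $F_0$ and $\sh$ from $\Y_{[\U]}$ to $\Y_{[F_0(\U)]}$. By Lemma \ref{incidence}(c), each fibre of $\pi$ is a product of $\G$-translates of the affine spaces $E,F_0(E),\dots,F_0^{r-1}(E)$, where $E=(\U\cap F_0(\U))\V/\V$. Let $\delta$ be the degree of $F\colon E\to F(E)$. The map $\sh^2$ permutes the factors and applies $F$ to the first one, so it has degree $\delta$ on each fibre. The map $F_0$ has degree
$$\prod_{i=0}^{r-1}\deg\bigl(F_0\colon F_0^i(E)\to F_0^{i+1}(E)\bigr)=\delta$$
as well. By (H2) we get $\varepsilon_J(\sh^2)^*=\delta\,\sh^*\varepsilon_J$ and $\varepsilon_JF_0^*=\delta F_0^*\varepsilon_J$. As $\phi=(\sh^c)^*(F_0^*)^{-1}$ and $\delta$ is invertible in $\Lambda$, this gives $\varepsilon_J\phi=\phi\varepsilon_J$.
\end{proof}

For $r=1$, part (b) is the independence theorem \cite[Theorem 7.2]{BDR}.

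\subsection{The main theorem}

The order of $\cA/\langle F_0\rangle$ divides that of $\sigma$, so the following result contains Theorem \ref{thmB}.

\begin{theorem}\label{main}
Suppose that the order of $\cA/\langle F_0\rangle$ is invertible in $\Lambda$. Then $M_\U$ extends to a $\Lambda\cD$-module $M$. If moreover $\C_{(\G^*)^{F^*}}(s)\subseteq\Levi^*$, then $\Ind_{\cD}^{\Gt^F\cA\times(\Lt^F\cA)^{\opp}}(M)$ induces a Morita equivalence between $\Lambda\Gt^F\cA e_s^{\G^F}$ and $\Lambda\Lt^F\cA e_s^{\Levi^F}$.
\end{theorem}

\begin{proof}
If $\G$ is a torus, then $\cD$ acts on $\Y_\U=\G^F$, which provides the extension. Otherwise Proposition \ref{independence}(a) gives the extension $H[\U]$ of $M_\U$ to $\cD_0$. The $\sigma$-semilinear isomorphism $\sigma_*\colon H[\U]\to H[\sigma(\U)]$ commutes with $\phi$, because $\sigma$ commutes with $F_0$ and with $\sh$. Its target is isomorphic to $H[\U]$ by Proposition \ref{independence}(b). Hence the $\Lambda\cD_0$-module $H[\U]$ is $\cD$-stable. The quotient $\cD/\cD_0\cong\cA/\langle F_0\rangle$ is cyclic of order invertible in $\Lambda$, so $H[\U]$ extends to $\cD$ by Lemma \ref{cyclic}.

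We have $\Gt^F\cA=\G^F\,\Lt^F\cA$ and $\G^F\cap\Lt^F\cA=\Levi^F$. The second assertion thus follows from Theorem \ref{thmA} and Lemma \ref{marcus}.
\end{proof}

\begin{remark}
Let $\G$ be simple, simply connected and not of type $D_4$. In the introduction of \cite{Ruh} the theorem is stated for particular endomorphisms $F_0$ and $\sigma$, chosen so that $\Gt^F\cA$ induces the whole stabilizer of $e_s^{\G^F}$ in $\operatorname{Out}(\G^F)$, and the hypothesis is put on the order of $\sigma$ on $\G^F$. This is a special case of Theorem \ref{main}. Indeed, that $\sigma$ is the product of an inner automorphism by an element of $\G^F$ with field and graph endomorphisms, which are extended to $\Gt$ so as to satisfy the same relations. A power of $\sigma$ which is trivial on $\G^F$ is therefore a power of $F$ on $\Gt$, and so $\sigma$ has the same order on $\G^F$ and on $\Gt^F$.
\end{remark}

\end{document}
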